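\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Zc}{\mathcal{Z}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\lora}{\longrightarrow}
\newcommand{\ovl}{\overline}
\newcommand{\op}{\mathrm{op}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
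\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wdim}{w.gl.dim}

\begin{document}
\title{Non-regular rings whose simple modules are flat\\ via uniserial modules and persistence theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct rings which are not von Neumann regular although all their simple left and right modules are flat, answering a question of Ramamurthi from 1975. They can be chosen primitive and of any positive weak global dimension. They come from a regular algebra whose modules give rise to persistence modules over the first uncountable ordinal, and which is primitive on one side only.
\end{abstract}

\maketitle
{\small
\tableofcontents}

\section{Introduction}

Von Neumann regular rings (regular for short) are the rings over which every module is flat. Many homological properties of a ring can be tested on its simple modules, and one may hope that regularity is among them. A ring is called a \emph{left SF-ring} if all its simple left modules are flat, and \emph{right SF-rings} are defined dually. By localising at the maximal ideals, one sees that commutative SF-rings are regular. In \cite{Ra} Ramamurthi asked whether every left SF-ring is regular.

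The question has a positive answer under many additional hypotheses, for example for reduced rings \cite{Re} and for rings satisfying certain chain conditions \cite{X}. Further results of this kind can be found in \cite{Ch, ZD, Z}. To our knowledge the general case has remained open, also for rings which are SF on both sides, and it was not known whether the SF condition is left-right symmetric or whether it forces the Jacobson radical to vanish. In this paper we answer all these questions in the negative.

A counterexample requires a non-zero $\Tor$-functor which vanishes on every simple module. Functors invisible to the simple objects occur naturally in persistence theory. Building on the continuous Nakayama representations of Rock and Zhu \cite{RZ}, Franchini introduced in \cite{F} an abelian category $\rep(\Zc_m,\kappa)$ of representations of a discrete set $\Zc_m$ with accumulation points. These representations are required to be constant near the accumulation points. The indecomposable ones are uniserial, possibly with infinite composition series, and the simple ones are supported between consecutive elements of $\Zc_m$. We note a consequence of this description: evaluation at an accumulation point is a non-zero exact functor which vanishes on all the simple objects.

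We reproduce this situation over a regular ring. We replace $\Zc_m$ by the set $\om_1$ of countable ordinals, with an accumulation point at its right end, and we construct an algebra $A$ together with a uniserial module whose composition factors are indexed by $\om_1$. The algebra is spanned by operators subject to a constancy condition similar to that of \cite{F}, and this condition makes $A$ regular. The main difficulty is that $A$ has many simple modules besides the ones which we put in, and all of them must vanish at the accumulation point. This is where the uncountability of $\om_1$ is used. We obtain the following result over any field $\K$.

\begin{introtheorem}[{Theorems \ref{theorem regular}, \ref{theorem uniserial}, and \ref{theorem simple modules}, Corollary \ref{corollary one-sided primitive}}]\label{introtheorem algebra}
There exist a regular $\K$-algebra $A$, a uniserial left $A$-module $T$, and a simple right $A$-module $X$ such that $X\otimes_A T\cong\K$ and $X\otimes_A S = 0$ for every simple left $A$-module $S$. The algebra $A$ is right primitive and is not left primitive.
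\end{introtheorem}

The first ring which is primitive on one side only was found by Bergman in \cite{B}; we do not know of an earlier regular example. The first prime regular ring which is not primitive is due to Domanov \cite{D}. The work closest to ours is that of Abrams, Bell, and Rangaswamy \cite{ABR}, who obtained such rings as Leavitt path algebras of uncountable graphs, and the counting argument of Proposition \ref{proposition separated} is modelled on theirs. Leavitt path algebras have an involution, so they cannot distinguish left from right. In $A$ the symmetry is broken by the idempotents which define the persistence modules. Towers of rings of finite rank operators are a classical source of regular rings, see for instance \cite{Ba}.

We then use the modules $X$ and $T$ to form square-zero extensions of regular rings. These answer Ramamurthi's question.

\begin{introtheorem}[{Theorems \ref{theorem one-sided}, \ref{theorem two-sided}, and \ref{theorem primitive}}]\label{introtheorem sf}
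Let $\K$ be a field and let $1\leq n\leq\infty$. The following statements hold.
\begin{enumerate}
\item There exists a $\K$-algebra which is left SF and is not right SF.
\item There exists a $\K$-algebra which is left and right SF, has a non-zero Jacobson radical of square zero, and has weak global dimension $n$.
\item There exists a $\K$-algebra which is left and right SF, is left and right primitive, and has weak global dimension $n$.
\end{enumerate}
None of these algebras is regular.
\end{introtheorem}

The algebras in (1) and (2) have dimension $\aleph_1$ and are regular modulo their radical. Our last result shows that no smaller algebra has these properties.

\begin{introtheorem}[{Theorem \ref{theorem countable}}]
Let $R$ be a left SF-ring such that $R/\rad R$ is regular. If $R$ is countable, or is an algebra of countable dimension over a field, then $R$ is regular.
\end{introtheorem}

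We do not decide whether every countable left SF-ring is regular.

\section{Background}

Throughout, $\K$ is an arbitrary field and unadorned tensor products are taken over $\K$. Rings and modules are unital, with the exception of ideals and of the rings in Lemma \ref{lemma dual pairs}. We write $\rad R$ for the Jacobson radical of a ring $R$, and $\wdim R$ for its weak global dimension.

\subsection{Regular rings}

A ring $R$, possibly without unit, is \emph{regular} if $a\in aRa$ for each $a\in R$. We need the following standard facts, for which we refer to \cite[Chapters 1 and 2]{G} and \cite[Section 4]{L}.

\begin{lemma}\label{lemma regular rings}
Let $R$ be a ring. The following statements hold.
\begin{enumerate}
\item The ring $R$ is regular if and only if all its left modules are flat, or equivalently $\wdim R = 0$. In this case the matrix rings $M_n(R)$ are regular.
\item If $I$ is an ideal such that $I$ and $R/I$ are regular, then $R$ is regular.
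\item If $R$ is regular, then each countably generated right ideal is generated by a sequence of pairwise orthogonal idempotents.
\item If $I$ is a left ideal, then $R/I$ is flat if and only if $a\in aI$ for each $a\in I$.
\end{enumerate}
\end{lemma}

The next lemma is a special case of Litoff's theorem. We include its short proof.

\begin{lemma}\label{lemma dual pairs}
Let $U'\times U\to\K$, $(\varphi,u)\mapsto\varphi(u)$, be a bilinear pairing of non-zero vector spaces which is non-degenerate on both sides. Endow $U\otimes U'$ with the product $(u\otimes\varphi)(v\otimes\psi) = \varphi(v)\,u\otimes\psi$. Then each finite subset of $U\otimes U'$ lies in a subalgebra isomorphic to $M_n(\K)$ for some $n$.
\end{lemma}
\begin{proof}
The subset lies in $U_0\otimes U_0'$ for some non-zero finite dimensional subspaces $U_0$ and $U'_0$. After enlarging $U_0'$, we can assume that the map $U_0\to (U_0')^*$ is injective. If it is not surjective, some non-zero $\varphi\in U_0'$ vanishes on $U_0$. We then add to $U_0$ a vector on which $\varphi$ does not vanish, and this preserves injectivity. After finitely many steps the pairing between $U_0'$ and $U_0$ is perfect, and $U_0\otimes U_0'\cong\End_\K(U_0)$.
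\end{proof}

\subsection{Trivial extensions}

Given a ring $C$ and a $C$-bimodule $L$, the \emph{trivial extension} $C\ltimes L$ is the ring $C\oplus L$ in which $L$ is an ideal of square zero. We identify the $C$-modules with the modules over $C\ltimes L$ which are annihilated by $L$. We write $L^{\otimes j}$ for the $j$-th tensor power of $L$ over $C$, with $L^{\otimes 0} = C$. The computation below is well known, cf. \cite{FGR}.

\begin{proposition}\label{proposition trivial extensions}
Let $C$ be a non-zero regular ring, $L$ be a $C$-bimodule, and $R = C\ltimes L$. The following statements hold.
\begin{enumerate}
\item The ring $R$ is left SF if and only if $L\otimes_C S = 0$ for each simple left $C$-module $S$.
\item The ring $R$ is right SF if and only if $S\otimes_C L = 0$ for each simple right $C$-module $S$.
\item We have that $\rad R = L$ and $\wdim R = \sup\{j\geq 0\mid L^{\otimes j}\neq 0\}$.
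\end{enumerate}
\end{proposition}
\begin{proof}
Since $L$ is nilpotent and $\rad C = 0$, we have that $\rad R = L$, and the simple $R$-modules are the simple $C$-modules. For each left $C$-module $Y$ there is an exact sequence of $R$-modules
\[
0\lora L\otimes_C Y\lora R\otimes_C Y\lora Y\lora 0.
\]
Its middle term is flat over $R$ because $Y$ is flat over $C$, and its first term is again a $C$-module. Splicing these sequences, we obtain a flat resolution of $Y$ with $R\otimes_C L^{\otimes j}\otimes_C Y$ in degree $j$, whose differentials vanish after applying $C\otimes_R-$. Thus $\Tor_j^R(C,Y)\cong L^{\otimes j}\otimes_C Y$, and $Y$ has flat dimension at most $j$ if and only if $L^{\otimes (j+1)}\otimes_C Y = 0$. The case $j = 0$ gives (1), and (2) is dual. Each left $R$-module $Z$ is an extension of the $C$-modules $Z/LZ$ and $LZ$, and (3) follows.
\end{proof}

\subsection{Persistence modules and accumulation points}\label{section persistence}

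A \emph{persistence module} over a linearly ordered set is a functor from that set to the category of $\K$-vector spaces. In \cite[Definition 3.3]{F} Franchini considers the cyclic version of this notion for a discrete subset $\Zc_m$ of the circle, and asks the structure maps to be isomorphisms near each accumulation point of $\Zc_m$. The simple objects of the resulting category are supported on the intervals $(z,z^+]$ between consecutive elements of $\Zc_m$, and the indecomposable objects are uniserial, see \cite[Proposition 8.1 and Theorem 8.3]{F}. Thus, a representation can be non-zero at an accumulation point although all its composition factors vanish there.

We work with the set $\om_1$ of countable ordinals, and we regard the ordinal $\om_1$ itself as an accumulation point of this set. Unless stated otherwise, $\a$, $\b$, and $\g$ denote countable ordinals. For a persistence module $Y$ over $\om_1$, we call
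\[
Y(\om_1) = \varinjlim_{\b<\om_1}Y(\b)
\]
the \emph{stalk of $Y$ at the accumulation point}. We will use that each countable ordinal has countably many predecessors, and that each map from an uncountable subset of $\om_1$ to $\N$ is constant on an unbounded set.

\section{A regular algebra of operators on words}\label{section algebra}

In this section we define the algebra $A$ and prove that it is regular.

\subsection{Words and continuous functionals}

Our alphabet is the discrete set $\N$ together with an accumulation point $\infty$, which plays the role of a blank letter.

\begin{definition}
A \emph{word} is a map $p\colon\{\b\mid 0<\b<\om_1\}\to\N\cup\{\infty\}$ for which the set $\supp p = \{\b\mid p(\b)\neq\infty\}$ is finite. The \emph{length} of $p$ is the cardinality of $\supp p$, and the \emph{depth} of $p$ is $d(p) = \max(\supp p\cup\{0\})$. We say that $p$ \emph{extends} a word $u$ if $p$ and $u$ agree in all positions up to and including $d(u)$.
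\end{definition}

\begin{notation}
We denote by $W_\b$ the set of words of depth $\b$. It is countable and non-empty, and $W_0$ consists only of the blank word $o$. Given words $u$ and $p$, we denote by $u*p$ the word which agrees with $u$ in the positions up to and including $d(u)$, and with $p$ in the remaining ones. Note that
\begin{equation}\label{equation depth}
d(u*p) = \max\{d(u),d(p)\}.
\end{equation}
If $d(p)<\b$ and $i\in\N$, we denote by $p^{\b,i}\in W_\b$ the word obtained from $p$ by writing $i$ in position $\b$.

Let $T_\b$ be the vector space with basis $W_\b$, and let $T = \bigoplus_{\b<\om_1}T_\b$. We identify $T^* = \Hom_\K(T,\K)$ with the space of $\K$-valued functions on words. For a word $u$, we define $\delta_u\in T^*$ by $\delta_u(p) = 1$ if $p$ extends $u$, and $\delta_u(p) = 0$ otherwise. We write $\eps = \delta_o$ for the constant function $1$.
\end{notation}

\begin{observation}\label{observation separation}
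Let $t\in T$ be non-zero and let $v$ have maximal depth among the words occurring in $t$. Then $v$ is the only word occurring in $t$ which extends $v$, and therefore $\delta_v(t)\neq 0$.
\end{observation}

The second condition below is our version of being constant near an accumulation point, cf. \cite[Definition 3.3(2)]{F}.

\begin{definition}\label{definition continuous}
We say that $\varphi\in T^*$ is \emph{$\b$-continuous} if it satisfies the following conditions.
\begin{enumerate}
\item If $p$ and $q$ agree in all positions up to and including $\b$, then $\varphi(p) = \varphi(q)$.
\item If $d(p)<\b$, then $\varphi(p^{\b,i}) = \varphi(p)$ for all but finitely many $i\in\N$.
\end{enumerate}
\end{definition}

The $\b$-continuous functionals form a subspace of $T^*$. It contains $\delta_u$ for each $u\in W_\b$, and it contains the $\a$-continuous functionals for each $\a<\b$.

For a word $u$ and $\varphi\in T^*$, we define an operator $[u,\varphi]\in\End_\K(T)$ by
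\[
[u,\varphi](p) = \varphi(p)\,u*p.
\]
In particular, $[o,\eps]$ is the identity. Products of operators are compositions from right to left.

\begin{lemma}\label{lemma products}
Let $\a\leq\b$, $u\in W_\a$, and $v\in W_\b$. Let $\varphi$ be $\a$-continuous and $\psi$ be $\b$-continuous. The following statements hold.
\begin{enumerate}
\item We have that $[u,\varphi][v,\psi] = \varphi(v)[u*v,\psi]$ and $\varphi\circ[v,\psi] = \varphi(v)\psi$.
\item We have that $[v,\psi][u,\varphi] = [v,\psi\circ[u,\varphi]]$.
\item The functional $\psi\circ[u,\varphi]$ is $\b$-continuous.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p$ be a word. Since $\a\leq\b$, we have that $\varphi(v*p) = \varphi(v)$, $u*(v*p) = (u*v)*p$, and $v*(u*p) = v*p$. These equalities give (1) and (2).

We prove (3). If $\a = \b$, the functional is $\psi(u)\varphi$ by (1). Assume that $\a<\b$. The functional is $p\mapsto\varphi(p)\psi(u*p)$, which depends only on the positions up to and including $\b$. If $d(p)<\b$, then $d(u*p)<\b$, $\varphi(p^{\b,i}) = \varphi(p)$, and $u*p^{\b,i} = (u*p)^{\b,i}$. Hence condition (2) of Definition \ref{definition continuous} is inherited from $\psi$.
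\end{proof}

\subsection{The algebra $A$}

\begin{definition}\label{definition algebra}
We define subspaces $\Phi_\b\subseteq T^*$ and $A_\b\subseteq\End_\K(T)$ by recursion on $\b<\om_1$.
\begin{itemize}
\item The space $\Phi_\b$ is the smallest subspace which contains $\delta_u$ for each $u\in W_\b$, contains $\Phi_\a$ for each $\a<\b$, and is closed under $\psi\mapsto\psi\circ a$ for each $a\in A_\a$ with $\a<\b$.
\item The space $A_\b$ is spanned by the operators $[u,\varphi]$ with $u\in W_\b$ and $\varphi\in\Phi_\b$.
\end{itemize}
We set $A = \sum_{\b<\om_1}A_\b$ and $J_\a = \sum_{\b\geq\a}A_\b$.
\end{definition}

Note that $\Phi_0 = \K\eps$ and $A_0 = \K 1$.

\begin{lemma}\label{lemma layers}
For each $\b<\om_1$ the following statements hold.
\begin{enumerate}
\item The spaces $\Phi_\b$ and $A_\b$ have countable dimension, and the elements of $\Phi_\b$ are $\b$-continuous.
\item The evaluation pairing $\Phi_\b\times T_\b\to\K$ is non-degenerate on both sides.
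\item The space $A_\b$ acts faithfully on $T_\b$. It is closed under products, and is isomorphic to the algebra $T_\b\otimes\Phi_\b$ of Lemma \ref{lemma dual pairs}.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (1) by induction on $\b$. The space $\Phi_\b$ is obtained by closing a countable set of $\b$-continuous functionals under linear combinations and under precomposition with countably many operators $[u,\varphi]$, where $u\in W_\a$, $\varphi\in\Phi_\a$, and $\a<\b$. Thus $\Phi_\b$ has countable dimension, and so does $A_\b$. The elements of $\Phi_\b$ are $\b$-continuous by Lemma \ref{lemma products}(3).

We prove (2). The functionals $\delta_u$ with $u\in W_\b$ restrict to the coordinate functions of $T_\b$. Conversely, let $\varphi\in\Phi_\b$ vanish on $W_\b$. By Definition \ref{definition continuous}(2), it vanishes on the words of depth less than $\b$. By Definition \ref{definition continuous}(1), it vanishes on all words.

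Finally, for $u,v\in W_\b$ we have that $u*v = u$, and so $[u,\varphi](v) = \varphi(v)u$. By (2), the surjection $T_\b\otimes\Phi_\b\to A_\b$ is an isomorphism and $A_\b$ acts faithfully on $T_\b$. This isomorphism is multiplicative by Lemma \ref{lemma products}(1).
\end{proof}

\begin{proposition}\label{proposition algebra}
We have that $A = \bigoplus_{\b<\om_1}A_\b$, and $A_\a A_\b+A_\b A_\a\subseteq A_\b$ whenever $\a\leq\b$. Thus, $A$ is a $\K$-algebra of dimension $\aleph_1$ and each $J_\a$ is a non-zero ideal of $A$.
\end{proposition}
\begin{proof}
The inclusion follows from Lemma \ref{lemma products} and the definition of $\Phi_\b$. Consider a finite sum $a = \sum_\b a_\b$ with $a_\b\in A_\b$ not all zero, and let $\a$ be minimal with $a_\a\neq 0$. By Lemma \ref{lemma layers} there exists $v\in W_\a$ such that $a_\a v\neq 0$. By (\ref{equation depth}) we have that $a_\b v\in T_\b$ for each $\b\geq\a$, and hence $av\neq 0$. So the sum is direct. Each $A_\b$ is non-zero and of countable dimension, and the remaining claims follow.
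\end{proof}

\subsection{Regularity}

\begin{theorem}\label{theorem regular}
For each regular $\K$-algebra $B$, the algebra $A\otimes B$ is regular. In particular, $A$ and $A\otimes A^{\op}$ are regular.
\end{theorem}
\begin{proof}
By Lemmas \ref{lemma dual pairs} and \ref{lemma layers}, each element of $A_\b\otimes B$ lies in a subring isomorphic to $M_n(B)$ for some $n$. Hence $A_\b\otimes B$ is regular.

For a finite set $G\subseteq\om_1$ containing $0$, let $A_G = \bigoplus_{\b\in G}A_\b$, which is a subalgebra of $A$. We show that $A_G\otimes B$ is regular by induction on the cardinality of $G$. If $G = \{0\}$, this ring is $B$. Otherwise let $\b = \max G$. By Proposition \ref{proposition algebra}, $A_\b\otimes B$ is an ideal of $A_G\otimes B$ with quotient $A_{G\setminus\{\b\}}\otimes B$, and we apply Lemma \ref{lemma regular rings}(2). Since $A\otimes B$ is the union of the subrings $A_G\otimes B$, it is regular.
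\end{proof}

\section{Interval modules and uniseriality}

We now describe the left $A$-module $T$ and its subquotients. For $\a\leq\om_1$ we write $T_{\geq\a} = \bigoplus_{\b\geq\a}T_\b$, so that $T_{\geq\om_1} = 0$. By (\ref{equation depth}), each $T_{\geq\a}$ is a submodule of $T$ and $J_\a T\subseteq T_{\geq\a}$.

\begin{theorem}\label{theorem uniserial}
The submodules of $T$ are exactly the $T_{\geq\a}$ with $\a\leq\om_1$. Thus $T$ is uniserial. Its composition factors $S_\a = T_{\geq\a}/T_{\geq\a+1}$, for $\a<\om_1$, are pairwise non-isomorphic.
\end{theorem}
\begin{proof}
Let $t\in T$ be non-zero, let $D$ be the finite set of depths of the words occurring in $t$, and let $\a = \min D$. It is enough to show that $T_\g\subseteq At$ for each $\g\geq\a$. We proceed by induction on the number of elements of $D$ which are greater than $\g$.

Write $t = t'+t''$ with $t'\in\bigoplus_{\b\leq\g}T_\b$ and $t''\in T_{\geq\g+1}$. Since $t'\neq 0$, Observation \ref{observation separation} gives a word $v$ with $d(v)\leq\g$ and $\delta_v(t')\neq 0$. Note that $\delta_v\in\Phi_\g$. For each $u\in W_\g$ we have that
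\[
[u,\delta_v](t) = \delta_v(t')\,u+[u,\delta_v](t'').
\]
By (\ref{equation depth}), the last term lies in the sum of the spaces $T_\b$ with $\b\in D$ and $\b>\g$. It therefore belongs to $At$ by the induction hypothesis, and so $u\in At$.

Finally, $A_\a S_\a\neq 0$ by Lemma \ref{lemma layers}, while $J_{\a+1}S_\a = 0$. Hence $S_\a$ determines $\a$.
\end{proof}

\begin{definition}
For $\a<\b\leq\om_1$, the \emph{interval module} $M_{[\a,\b)}$ is $T_{\geq\a}/T_{\geq\b}$.
\end{definition}

The next proposition justifies this terminology: morphisms are governed by the same rule on intersections of intervals as in \cite{F, RZ}. It is not needed for Theorem \ref{introtheorem sf}.

\begin{proposition}\label{proposition hom spaces}
Let $\a<\b\leq\om_1$ and $\a'<\b'\leq\om_1$. Then
\[
\Hom_A(M_{[\a,\b)},M_{[\a',\b')})\cong
\begin{cases}
\K & \text{if $\a'\leq\a<\b'\leq\b$,}\\
0 & \text{otherwise.}
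\end{cases}
\]
\end{proposition}
\begin{proof}
By Theorem \ref{theorem uniserial}, the image of a non-zero morphism is isomorphic to $M_{[\a,\g)}$ for some ordinal $\g\leq\b$, and is equal to $M_{[\g',\b')}$ for some $\g'\geq\a'$. Comparing composition factors, we obtain that $\g = \b'$ and $\g' = \a$. Thus the stated inequalities hold, and in this case the $\Hom$-space is isomorphic to $\End_A(M_{[\a,\b')})$. The same argument shows that each non-zero element of this ring is invertible, so the ring embeds into $\End_A(S_\a)$. For $u\in W_\a$, the operator $[u,\delta_u]$ acts on $S_\a$ with one-dimensional image, and hence $\End_A(S_\a) = \K$.
\end{proof}

\section{The stalk at the accumulation point}

We attach a persistence module over $\om_1$ to each left $A$-module. We then prove that its stalk at the accumulation point is given by a tensor product, and that it vanishes for all simple modules.

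\subsection{The persistence module of an $A$-module}

For each $\b<\om_1$ we fix a word $u_\b\in W_\b$ and we set $f_\b = [u_\b,\eps]\in A_\b$. We have that $\eps\circ f_\b = \eps$. By Lemma \ref{lemma products}(2), it follows that
\begin{equation}\label{equation idempotents}
f_\g f_\b = f_\g\quad\text{whenever }\b\leq\g.
\end{equation}

\begin{definition}
Let $Y$ be a left $A$-module. The \emph{persistence module of $Y$} is given by $Y(\b) = f_\b Y$, where for $\b\leq\g$ the structure map $Y(\b)\to Y(\g)$ is multiplication by $f_\g$.
\end{definition}

This is a functor by (\ref{equation idempotents}). We have that $Y(0) = Y$, and the map $Y\to Y(\b)$ is surjective with kernel $(1-f_\b)Y$. Therefore
\begin{equation}\label{equation stalk}
Y(\om_1)\cong Y\Big/\bigcup_{\b<\om_1}(1-f_\b)Y.
\end{equation}

The algebra $A$ acts on $T^*$ on the right by precomposition. By Lemma \ref{lemma products}(1) and the definition of $\Phi_\b$, the subspace $X = \bigcup_{\b<\om_1}\Phi_\b$ is a submodule of $T^*$.

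\begin{proposition}\label{proposition stalk}
The following statements hold.
\begin{enumerate}
\item The right $A$-module $X$ is simple and faithful.
\item For each left $A$-module $Y$ there is a natural isomorphism $X\otimes_A Y\cong Y(\om_1)$.
\item The stalk of $M_{[\a,\b)}$ at the accumulation point is isomorphic to $\K$ if $\b = \om_1$, and is zero otherwise. In particular, $X\otimes_A T\cong\K$.
\end{enumerate}
\end{proposition}
\begin{proof}
We prove (1). Let $\varphi,\psi\in X$ with $\varphi\neq 0$, and choose $\b$ such that $\varphi,\psi\in\Phi_\b$. By Lemma \ref{lemma layers} there exists $v\in W_\b$ with $\varphi(v)\neq 0$. Since $\varphi\circ[v,\psi] = \varphi(v)\psi$, we have that $\psi\in\varphi A$. Thus $X$ is simple. If $a\in A$ annihilates $X$, then $\delta_v(at) = 0$ for all words $v$ and all $t\in T$, and so $a = 0$ by Observation \ref{observation separation}.

We prove (2). By (1) we have that $X = \eps A$. Let $a\in A$. If $f_\b a = 0$ for some $\b$, then $\eps\circ a = \eps\circ f_\b a = 0$. Conversely, for all sufficiently large $\b$, Lemma \ref{lemma products}(2) gives $f_\b a = [u_\b,\eps\circ a]$, which is zero if $\eps\circ a = 0$. Hence $X\cong A/\bigcup_\b(1-f_\b)A$, and the claim follows from (\ref{equation stalk}).

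We prove (3). If $\b<\om_1$, then $f_\g M_{[\a,\b)} = 0$ for each $\g\geq\b$. If $t\in T_{\geq\a}$, then $f_\g t = \eps(t)u_\g$ for all sufficiently large $\g$. So $\eps$ induces an isomorphism from the stalk of $M_{[\a,\om_1)} = T_{\geq\a}$ to $\K$.
\end{proof}

\subsection{Simple modules}

By Proposition \ref{proposition stalk}(3), the modules $S_\a$ vanish at the accumulation point. The following theorem extends this to all simple modules.

\begin{theorem}\label{theorem simple modules}
Let $B$ be a $\K$-algebra and let $S$ be a simple left $A\otimes B$-module. Then $J_\a S = 0$ for some $\a<\om_1$, and $X\otimes_A S = 0$.
\end{theorem}

We deduce it from a property of arbitrary left modules. The argument is adapted from the study of primitivity of Leavitt path algebras in \cite{ABR}.

\begin{proposition}\label{proposition separated}
For each left $A$-module $Y$ we have that $\bigcap_{\a<\om_1}J_\a Y = 0$.
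\end{proposition}
\begin{proof}
For a word $u$, the operator $e_u = [u,\delta_u]\in A$ fixes the words which extend $u$ and annihilates all the other words. Thus, for a finite set of words $G$, the element
\[
e_G = 1-\prod_{u\in G}(1-e_u)\in A
\]
fixes the words which extend a member of $G$ and annihilates all the other words. Now let $y\in\bigcap_\a J_\a Y$. We divide the proof that $y = 0$ into claims.

\emph{Claim 1.} For each $\a$ with $0<\a<\om_1$ there exists a non-empty finite set $G_\a$ of words of depth at least $\a$ such that $y = e_{G_\a}y$.

We write $y = \sum_{j = 1}^r[v_j,\varphi_j]y_j$ with $r\geq 1$, $d(v_j)\geq\a$, $\varphi_j\in\Phi_{d(v_j)}$, and $y_j\in Y$. Let $G_\a = \{v_1,\dots,v_r\}$. The image of the operator $[v_j,\varphi_j]$ is spanned by words extending $v_j$. Therefore $e_{G_\a}[v_j,\varphi_j] = [v_j,\varphi_j]$ in $A$, and the claim follows.

\emph{Claim 2.} There exist $n\in\N$ and $0<\a_0<\dots<\a_n<\om_1$ such that the words in each $G_{\a_i}$ have length at most $n$, and for $i<n$ the words in $G_{\a_i}$ have depth less than $\a_{i+1}$.

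Let $n_\a$ be the maximal length of a word in $G_\a$. The map $\a\mapsto n_\a$ takes some value $n$ on an unbounded subset of $\om_1$. Since the sets $G_\a$ are finite, we can choose $\a_0,\dots,\a_n$ one after the other in this subset.

\emph{Claim 3.} We have that $e_{G_{\a_0}}\cdots e_{G_{\a_n}} = 0$ in $A$.

Otherwise there exists a word $p$ which extends some $w_i\in G_{\a_i}$ for each $i\in\{0,\dots,n\}$. By Claim 2 we have that $0<d(w_0)<\dots<d(w_n)$, and these $n+1$ ordinals belong to $\supp p$. Since $p$ extends $w_n$, they also belong to $\supp w_n$. This contradicts the fact that $w_n$ has length at most $n$.

By Claims 1 and 3 we conclude that $y = e_{G_{\a_0}}\cdots e_{G_{\a_n}}y = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem simple modules}]
Each $J_\a S$ is an $A\otimes B$-submodule of $S$, and so is equal to $0$ or to $S$. By Proposition \ref{proposition separated}, there exists $\a$ such that $J_\a S = 0$. Then $S(\b) = f_\b S = 0$ for each $\b\geq\a$, and $X\otimes_A S\cong S(\om_1) = 0$ by Proposition \ref{proposition stalk}(2).
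\end{proof}

\begin{corollary}\label{corollary one-sided primitive}
The regular algebra $A$ is right primitive and is not left primitive.
\end{corollary}
\begin{proof}
The module $X$ is simple and faithful. By Theorem \ref{theorem simple modules} with $B = \K$, each simple left $A$-module is annihilated by one of the non-zero ideals $J_\a$.
\end{proof}

\section{Non-regular SF-rings}

We now construct the rings of Theorem \ref{introtheorem sf}. Afterwards we show that their uncountability cannot be avoided among rings which are regular modulo the radical.

\subsection{A one-sided example}

\begin{theorem}\label{theorem one-sided}
The triangular matrix algebra $\left(\begin{smallmatrix}\K & X\\ 0 & A\end{smallmatrix}\right)$ is left SF and is not right SF. In particular, it is not regular.
\end{theorem}
\begin{proof}
This algebra is $C\ltimes X$, where the regular ring $C = \K\times A$ acts on $X$ through $\K$ on the left and through $A$ on the right. The simple left $C$-modules are $\K$ and the simple left $A$-modules. We have that $X\otimes_C\K = 0$, and $X\otimes_C S = X\otimes_A S = 0$ for each simple left $A$-module $S$ by Theorem \ref{theorem simple modules}. On the other side, $\K\otimes_C X\cong X\neq 0$. Both claims now follow from Proposition \ref{proposition trivial extensions}.
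\end{proof}

\subsection{Two-sided examples}

To treat both sides at once, we combine $A$ with its opposite algebra.

\begin{setup}\label{setup bimodule}
Let $B = A\otimes A^{\op}$, which is regular by Theorem \ref{theorem regular}. We regard $T$ also as a right $A^{\op}$-module and $X$ also as a left $A^{\op}$-module. Then $P = X\otimes T$ is a right $B$-module, $Q = T\otimes X$ is a left $B$-module, and $N = Q\otimes P$ is a non-zero $B$-bimodule.
\end{setup}

\begin{lemma}\label{lemma bimodule}
Keeping Setup \ref{setup bimodule}, the following statements hold.
\begin{enumerate}
\item We have that $N\otimes_B S = 0$ for each simple left $B$-module $S$.
\item We have that $S\otimes_B N = 0$ for each simple right $B$-module $S$.
\item We have that $N\otimes_B N\cong N$ as $B$-bimodules.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the space $P\otimes_B S$ is a quotient of $T\otimes(X\otimes_A S)$, which is zero by Theorem \ref{theorem simple modules}.

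For (2), we regard $S$ as a simple left module over $B^{\op} = A^{\op}\otimes A$, and so as a left $A$-module through the second factor. By Theorem \ref{theorem simple modules} we have that $S\otimes_{A^{\op}}X\cong X\otimes_A S = 0$. The space $S\otimes_B Q$ is a quotient of $T\otimes(S\otimes_{A^{\op}}X)$, and hence is zero.

Finally, Proposition \ref{proposition stalk}(3) gives
\[
P\otimes_B Q\cong(X\otimes_A T)\otimes(T\otimes_{A^{\op}}X)\cong\K,
\]
and therefore $N\otimes_B N\cong Q\otimes(P\otimes_B Q)\otimes P\cong N$.
\end{proof}

\begin{theorem}\label{theorem two-sided}
For each $1\leq n\leq\infty$ there exists a left and right SF-algebra $R_n$ of dimension $\aleph_1$ over $\K$ such that $\wdim R_n = n$. Moreover, $\rad R_n$ is a non-zero ideal of square zero and $R_n/\rad R_n$ is regular.
\end{theorem}
\begin{proof}
If $n = \infty$, let $C = B$ and $L = N$. If $n$ is finite, let $C$ be the product of $n+1$ copies of $B$ and let $L = N_1\oplus\dots\oplus N_n$. Here $N_i$ is a copy of $N$ on which $C$ acts through its $i$-th factor on the left and through its $(i+1)$-th factor on the right. In both cases we set $R_n = C\ltimes L$. Since $A$, $T$, and $X$ have dimension at most $\aleph_1$, with equality for $A$, the algebra $R_n$ has dimension $\aleph_1$.

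Each simple $C$-module is a simple module over one of the factors $B$. By Lemma \ref{lemma bimodule}(1) and (2), and Proposition \ref{proposition trivial extensions}, the algebra $R_n$ is left and right SF and has radical $L$.

Let $j\geq 1$. By Lemma \ref{lemma bimodule}(3), if $n = \infty$ then $L^{\otimes j}\cong N\neq 0$. If $n$ is finite, then $N_i\otimes_C N_{i'} = 0$ unless $i' = i+1$. Thus $L^{\otimes j}$ is a direct sum of $n+1-j$ copies of $N$ if $j\leq n$, and is zero if $j>n$. By Proposition \ref{proposition trivial extensions}(3) we conclude that $\wdim R_n = n$.
\end{proof}

\subsection{Primitive examples}

The rings above are not semiprime. We now show that the answer to Ramamurthi's question remains negative for primitive rings.

\begin{theorem}\label{theorem primitive}
For each $1\leq n\leq\infty$ there exists a left and right SF-algebra over $\K$ which is left and right primitive and has weak global dimension $n$.
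\end{theorem}
\begin{proof}
Let $R = R_n$, let $U$ be a free left $R$-module of infinite rank, and let $F\subseteq\End_\K(U)$ be the ideal of operators of finite rank. Each non-zero element of $R$ acts on $U$ with infinite rank. Thus $\widehat R = R+F$ is a subalgebra of $\End_\K(U)$ with $\widehat R/F\cong R$.

Let $e\in F$ be an idempotent of rank one. Then $\widehat Re\cong U$ and $e\widehat R\cong U^*$ are simple, faithful, and projective. Hence $\widehat R$ is primitive on both sides. As a left module $F$ is a sum of copies of $\widehat Re$, and so $FY$ is semisimple and projective for each left $\widehat R$-module $Y$.

Since $F$ is regular, we have that $a\in aF$ and $a\in Fa$ for each $a\in F$. By Lemma \ref{lemma regular rings}(4) and its dual, $R$ is flat over $\widehat R$ on both sides. Therefore each flat $R$-module is flat over $\widehat R$, and $\Tor^{\widehat R}$ agrees with $\Tor^R$ on pairs of $R$-modules. In particular, $\wdim\widehat R\geq n$. Each left $\widehat R$-module $Y$ is an extension of the $R$-module $Y/FY$ by the projective module $FY$, and so $\wdim\widehat R = n$.

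Finally, let $S$ be a simple left $\widehat R$-module. If $FS = S$, then $S$ is projective. If $FS = 0$, then $S$ is a simple $R$-module, so it is flat over $R$ and hence over $\widehat R$. The same argument, with $e\widehat R$ in place of $\widehat Re$, applies to simple right modules.
\end{proof}

\subsection{The countable case}

\begin{theorem}\label{theorem countable}
Let $R$ be a left SF-ring such that $R/\rad R$ is regular. Assume that the right annihilator of each element of $\rad R$ is a countably generated right ideal. Then $R$ is regular. This applies whenever $R$ is countable or has countable dimension over a field.
\end{theorem}
\begin{proof}
Let $a\in\rad R$ and $I = \{r\in R\mid ar = 0\}$. We show that $a = 0$. Let $\ovl I$ be the image of $I$ in $\ovl R = R/\rad R$. By Lemma \ref{lemma regular rings}(3), we have that $\ovl I = \bigcup_{i\in\N}g_i\ovl R$ for some idempotents $g_i$ such that $g_ig_j = g_jg_i = g_i$ whenever $i\leq j$.

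Assume that $g_i\neq 1$ for each $i$. Then $\bigcup_i\ovl Rg_i$ is a proper left ideal of $\ovl R$, and so lies in a maximal one. Let $M$ be the preimage in $R$ of this maximal left ideal, and let $s = 1+M\in R/M$. We have that $g_is = 0$ for each $i$. Since $a\in M$ and $R/M$ is flat, Lemma \ref{lemma regular rings}(4) gives $m\in M$ with $a = am$. Thus $1-m\in I$, and the image of $1-m$ lies in $g_i\ovl R$ for some $i$. From $s = (1-m)s$ we obtain that $s = g_is = 0$, which is a contradiction.

Therefore $\ovl I = \ovl R$, that is, $I+\rad R = R$. It follows that $I = R$ and $a = 0$. We conclude that $\rad R = 0$, and so $R$ is regular.
\end{proof}

\begin{remark}
In the algebra of Theorem \ref{theorem one-sided}, the right annihilator of $\eps\in X$ is generated by $\left(\begin{smallmatrix}1 & 0\\ 0 & 0\end{smallmatrix}\right)$ and the $\aleph_1$ idempotents $1-f_\b\in A$. The proof above shows why the accumulation point has to be approached along an uncountable chain: along a countable one, some simple module has a non-zero stalk. Similarly, no countable ring can replace $A$ in Corollary \ref{corollary one-sided primitive}, because countable prime regular rings are primitive on both sides by a theorem of Fisher and Snider \cite{FS}.
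\end{remark}

\end{document}
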